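# The asymptotic size of repeated quantum backflow

Claude

*Autonomous unpublished manuscript*

**Abstract.** A free quantum particle with positive momentum can transfer probability to the left. We show that the largest total transfer during $M$ disjoint time intervals is
$$\frac{\gamma}{2}M^{1/4}-\frac12+o(1),\qquad \gamma^2=\frac{(1-2^{-3/2})\,\zeta(3/2)}{\pi^{3/2}},$$
and we describe the asymptotically optimal intervals. The proof takes place in a Hilbert space of Borel transforms, where every backflow operator is the real part of a compressed multiplication operator. We also obtain the corresponding formulas for overflow and for arbitrary states, and show that the probability of a half-line has finite $4/3$-variation in time.

## 1 Introduction

If a classical free particle moves to the right, the probability of finding it to the left of the origin cannot increase. For a quantum particle it can. Bracken and Melloy [BM] observed that the largest possible increase during one time interval is a universal number $c_{\rm BM}\approx0.03845$, which has since been studied both analytically and numerically [PGKW], [TLN]. Recently Fewster and Kirk-Karakaya [FK] added up the increments over $M$ disjoint intervals. Classically the total lies in $[-1,0]$. They found that its quantum supremum $c^{(M)}_{\rm back}$ and infimum $c^{(M)}_{\rm over}$ both diverge, at least as fast as $M^{1/4}$, while
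$$c^{(M)}_{\rm back}\le Mc_{\rm BM},\qquad c^{(M)}_{\rm over}\ge-1-(M-1)c_{\rm BM}.$$
To our knowledge these are the best available bounds, and they leave the order of growth open. Here we determine both constants up to an error that tends to zero:
$$c^{(M)}_{\rm back}=\frac\gamma2M^{1/4}-\frac12+o(1),\qquad c^{(M)}_{\rm over}=-\frac\gamma2M^{1/4}-\frac12+o(1),\qquad\gamma=0.5507\ldots$$
We also treat states with unrestricted momentum, a case which [FK] leaves for future work.

The Borel-transform formalism comes from the study of interval maps by Giampieri and Isola [GI]. They represent a whole family of transfer operators with Möbius branches on one Hilbert space of generalized Borel transforms, and compute there with Laguerre polynomials. For a suitable fractional value of their parameter, this space consists of the time signals produced by a free particle at the origin. Möbius maps then act on time, and the optimal times turn out to lie asymptotically on an orbit of an elliptic one.

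Section 2 sets up the problem and the Hilbert space. In Section 3 we estimate multiplication by step functions and deduce the variation bound. Section 4 identifies the optimal times. The asymptotic formulas are proved in Section 5.

## 2 Preliminaries

For a unit vector $\varphi\in L^2(\mathbb R)$ let
$$\psi(x,\tau)=\frac1{\sqrt{2\pi}}\int e^{ixp-i\tau p^2}\varphi(p)\,dp,\qquad P(\tau)=\int_{-\infty}^0|\psi(x,\tau)|^2dx .$$
The state has *positive momentum* if $\varphi$ vanishes on $(-\infty,0)$. Given times $\tau_1<\dots<\tau_{2M}$, the total backflow is
$$\Delta(\varphi)=\sum_{j=1}^M\big(P(\tau_{2j})-P(\tau_{2j-1})\big).$$
We use the following notation.

1. $c^{(M)}_{\rm back}$ and $c^{(M)}_{\rm over}$ are the supremum and infimum of $\Delta$ over all times and all states of positive momentum. The supremum of $|\Delta|$ over all times and all states is $c^{(M)}_{\rm all}$.
2. $N=2M-1$, $I_j=(\tau_j,\tau_{j+1})$ for $1\le j\le N$, and $J=(\tau_1,\tau_{2M})$. The function $\sigma$ equals $1$ on $I_1\cup I_3\cup\dots\cup I_N$ and $-1$ elsewhere.
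3. The angle $\theta\in(0,\pi)$ is defined by $\tau=-\cot\theta$, and $\theta_j$ is the angle of $\tau_j$.
4. $\gamma>0$ is defined by $\gamma^2=\pi^{-3/2}\sum_{k\ge1\ \rm odd}k^{-3/2}$.

Constants $C$ never depend on $M$ or on the times. In asymptotic statements $M$ may tend to infinity along any subsequence, and we usually omit the index $M$.

### 2.1 A Hilbert space of Borel transforms

**Definition 1.** Let $\mathcal H$ be the space of functions
$$F(\tau)=\mathcal B[u](\tau)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-i\tau t}\,t^{-1/4}u(t)\,dt,\qquad u\in L^2(0,\infty),$$
with norm $\|F\|=\|u\|_2$. They are holomorphic for $\operatorname{Im}\tau<0$, and we identify them with their boundary values.

**Remark 1.** Under the substitution $1/x=1/2+i\tau$, and up to the factor $\sqrt{2\pi/x}$, this is the space $\mathcal H_q$ of [GI] with $q=-3/4$. The boundary of their disk becomes the time axis.

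Write $h(\tau)=(2\pi)^{-1/2}\int e^{-i\tau t}\hat h(t)\,dt$. The space $\mathcal X=\mathcal H\oplus\overline{\mathcal H}$ is the homogeneous Sobolev space $\dot H^{1/4}(\mathbb R)$, with inner product
$$(h,g)=\int|t|^{1/2}\,\hat h\,\overline{\hat g}\,dt .$$
Norms without a subscript refer to this space, in which $C_c^\infty$ is dense. By Lemma 1 below, $\mathcal X$ embeds in $L^4$. The orthogonal projection $\Pi:\mathcal X\to\mathcal H$ is the Riesz projection, so it is also bounded on $L^2$ and $L^4$.

Let $g^\sharp$ have transform $|t|^{1/2}\hat g$. Then
$$(h,g)=\int h\,\overline{g^\sharp}\,d\tau \tag{1}$$
when $h,g^\sharp\in L^2$. By density, (1) holds for all $h\in\mathcal X$ if $g^\sharp\in L^2\cap L^{4/3}$.

The maps $h\mapsto e^{i\vartheta}\alpha^{1/4}h(\alpha\tau+\beta)$, with $\alpha>0$ and $\beta,\vartheta$ real, are isometries of $\mathcal H$, $\mathcal X$ and $L^4$. Applying one of them, and changing the times accordingly, will be called a *normalization*. A special role is played by the unit vector
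$$F_0(\tau)=\mathcal B\big[(2/\pi)^{1/4}t^{-1/4}e^{-t}\big]=(2\pi)^{-1/4}(1+i\tau)^{-1/2},\qquad |F_0|^4d\tau=\frac{d\theta}{2\pi}.$$

### 2.2 A sharp embedding

The next inequality is classical, see [Bu]. We include its short proof.

**Lemma 1.** *For $F\in\mathcal H$ we have $\|F\|_4^4\le\frac12\|F\|^4$. The unit vectors giving equality are the normalizations of $F_0$.*

*Proof.* For $u\in C_c(0,\infty)$ and $F=\mathcal B[u]$,
$$\widehat{F^2}(t)=\frac1{\sqrt{2\pi}}\int_0^t\frac{u(s)u(t-s)}{(s(t-s))^{1/4}}\,ds .$$
Since $\int_0^t(s(t-s))^{-1/2}ds=\pi$, Cauchy–Schwarz gives $|\widehat{F^2}|^2\le\frac12|u|^2*|u|^2$. Integration proves the inequality. Both it and the formula extend to all $u$ by continuity.

Equality means that $w=t^{1/4}u$ satisfies $w(s)w(s')=k(s+s')$ almost everywhere, for some $k$. Integrating in $s'$ against a test function shows that $w$ is smooth. Then $w'(s)w(s')=w(s)w'(s')$, so $w=ce^{-zt}$ with $\operatorname{Re}z>0$. $\diamondsuit$

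**Lemma 2.** *If $F_n\in\mathcal H$ are unit vectors with $\|F_n\|_4^4\to\frac12$, then suitable normalizations of $F_n$ converge to $F_0$ in $\mathcal H$.*

*Proof.* We use the following consequence of Gérard's profile decomposition [Ge]: a bounded sequence in $\dot H^{1/4}(\mathbb R)$ that does not tend to $0$ in $L^4$ has, after normalization, a subsequence with a nonzero weak limit.

Call this limit $F$ and put $a=\|F\|^2\in(0,1]$. The embedding $\mathcal X\subset L^2_{\rm loc}$ is compact, so we may assume convergence almost everywhere. The Brezis–Lieb lemma [BL] and Lemma 1 give
$$\tfrac12=\|F\|_4^4+\lim\|F_n-F\|_4^4\le\tfrac12\big(a^2+(1-a)^2\big).$$
Hence $a=1$, the convergence is strong, and $F$ is a normalization of $F_0$. The argument applies to every subsequence, which proves the claim. $\diamondsuit$

## 3 Multiplication by step functions

### 3.1 Bracketing

Indicators of intervals are known to be multipliers of Sobolev spaces of order less than $1/2$ [St]. We need the sharp dependence on the number of intervals. It comes from Dirichlet–Neumann bracketing for fractional powers, a known tool (see [MN], [KW]). Here it plays the part that chessboard estimates play for periodic ground states in [GLL].

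For an interval $I$ of length $\ell$, let $a_n$ and $b_n$ be the coefficients of $h|_I$ in the orthonormal cosine and sine bases of $L^2(I)$. Set
$$\mathcal N_I(h)=\sum_{n\ge1}(\pi n/\ell)^{1/2}|a_n|^2,\qquad \mathcal D_I(h)=\sum_{n\ge1}(\pi n/\ell)^{1/2}|b_n|^2 .$$

**Lemma 3.** *Let $I_j$ be finitely many disjoint bounded intervals and let $m=\sum c_j1_{I_j}$. For $h\in\mathcal X$, the seminorm $[h]=(\sum_j\mathcal N_{I_j}(h))^{1/2}$ satisfies $[h]\le\|h\|$, and*
$$\|mh\|\le\sqrt8\,\gamma\Big(\sum_j|c_j|^2\|h\|_{L^4(I_j)}^2\Big)^{1/2}+C\max_j|c_j|\;[h]. \tag{2}$$

*Proof.* By density we may take $h\in\mathcal X\cap L^2$. Let $L=-d^2/d\tau^2$ on $\mathbb R$. Let $L_{\rm Neu}$ and $L_{\rm Dir}$ be the same operator with Neumann, respectively Dirichlet, conditions at all endpoints of the $I_j$. As quadratic forms, $L_{\rm Neu}\le L\le L_{\rm Dir}$. By the Löwner–Heinz theorem [He], these inequalities persist when the operators are raised to the power $1/4$. Therefore
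$$[h]\le\|h\|,\qquad\|mh\|^2\le\sum_j|c_j|^2\mathcal D_{I_j}(h).$$

On each interval write $h=\mu+h^\circ$, where $\mu$ is the mean value. The function $1$ has $b_k^2=8\ell/(\pi k)^2$ for odd $k$, and $b_k=0$ for even $k$. With Hölder's inequality this gives
$$\mathcal D_I(\mu)=8\gamma^2|\mu|^2\ell^{1/2}\le8\gamma^2\|h\|^2_{L^4(I)}.$$
By Minkowski's inequality it remains to show that $\mathcal D_I(h^\circ)\le C\mathcal N_I(h)$.

For $h^\circ$ we have $b_k=\sum_{n\ge1}U_{kn}a_n$. Here $U_{kn}=\frac4\pi\frac{k}{k^2-n^2}$ if $k-n$ is odd, and $U_{kn}=0$ otherwise. The matrix $U$ is a contraction of $\ell^2$, and
$$\big|\big((k/n)^{1/4}-1\big)U_{kn}\big|\le\tfrac4\pi\max(k,n)^{-3/4}\min(k,n)^{-1/4}.$$
The right side defines a bounded matrix, by Schur's test with the weight $n^{-1/2}$. Thus $(k/n)^{1/4}U_{kn}$ is bounded on $\ell^2$, as required. $\diamondsuit$

In particular $\|1_Jh\|\le C\|h\|$, uniformly in $J$. Define
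$$Sh=\Pi(\sigma h).$$
We write $S^*$ for the adjoint of the restriction of $S$ to $\mathcal H$. Since
$$\sigma=\sum_{j=1}^N(-1)^{j-1}1_{I_j}-(1-1_J),$$
estimate (2) and Cauchy–Schwarz give
$$\|Sh\|\le CM^{1/4}\|h\|_4+C\|h\|. \tag{3}$$
The operator $S$ is bounded on $L^4$ uniformly in $M$. Iterating (3) therefore produces the large factor only once:
$$\|S^k\|_{\mathcal X\to\mathcal X}\le CM^{1/4},\qquad k=1,2,3. \tag{4}$$

### 3.2 The backflow operator

To a state $\varphi$ we associate
$$F_\pm=\mathcal B\Big[\frac{\varphi(\sqrt t)\pm\varphi(-\sqrt t)}{2t^{1/4}}\Big].$$
The map $\varphi\mapsto(F_+,F_-)$ is unitary from $L^2(\mathbb R)$ onto $\mathcal H\oplus\mathcal H$. This is a form of the local smoothing identity of [KPV]. The energy variable $t=p^2$ is also used in [FK].

For $\varphi\in C_c^\infty(\mathbb R\setminus\{0\})$, the substitution $t=p^2$ gives $\psi(0,\tau)=F_+(\tau)$ and $\partial_x\psi(0,\tau)=iF_-^\sharp(\tau)$. The continuity equation then reads
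$$P'(\tau)=-2\operatorname{Im}\big(\bar\psi\,\partial_x\psi\big)(0,\tau)=-2\operatorname{Re}\big(F_+\overline{F_-^\sharp}\big)(\tau).$$
By (1),
$$P(\tau_{j+1})-P(\tau_j)=-2\operatorname{Re}(1_{I_j}F_+,F_-), \tag{5}$$
and Lemma 3 extends this to all states. Positive momentum means that $F_+=F_-$. Summing (5) over odd $j$ proves the following.

**Proposition 1.** *We have $\Delta=-\operatorname{Re}((1+S)F_+,F_-)$. Hence $c_{\rm all}^{(M)}$ is the supremum over all times of $\frac12\|1+S\|_{\mathcal H\to\mathcal H}$. States of positive momentum correspond to unit vectors $F=\sqrt2F_+\in\mathcal H$, and for them*
$$\Delta=-\tfrac12-\tfrac12\operatorname{Re}(SF,F). \tag{6}$$

On states, a normalization is a combination of free evolution, a dilation and a phase.

**Theorem 1.** *There is an absolute constant $C$ such that, for every state and every finite increasing sequence of times,*
$$\sum_j|P(\tau_{j+1})-P(\tau_j)|^{4/3}\le C .$$

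*Proof.* Let $c_j$ be real with $\sum c_j^4\le1$. By (2), Cauchy–Schwarz and Lemma 1, we have $\|\sum c_j1_{I_j}F_+\|\le C$. Then (5) gives $|\sum c_j(P(\tau_{j+1})-P(\tau_j))|\le C$, and the claim follows by duality. $\diamondsuit$

By Hölder's inequality, this already shows that the order of growth is $M^{1/4}$.

### 3.3 The effect of the projection

To leading order, $\Pi$ keeps at most half of the squared norm of $\sigma F$. To see this, set
$$\delta h(x,y)=h(x)-h(y),\qquad d\nu=\frac{dx\,dy}{4\sqrt{2\pi}\,|x-y|^{3/2}} .$$
We shall use
$$\int_0^\infty\frac{1-\cos r}{r^{3/2}}\,dr=\int_0^\infty\frac{\sin r}{r^{3/2}}\,dr=\sqrt{2\pi}.$$
The first integral and Plancherel's theorem give $\|h\|^2=\int|\delta h|^2d\nu$.

**Lemma 4.** *For $F\in\mathcal H$ and $h=\sigma F$,*
$$2\|SF\|^2\le\|h\|^2+\|F\|^2+2\int|\delta F|\,|\delta h|\,d\nu\le(\|h\|+\|F\|)^2. \tag{7}$$

*Proof.* We may assume $F\in L^2$. Put $Q(g)=\int\operatorname{sgn}(t)|t|^{1/2}|\hat g|^2dt$. Then $2\|\Pi h\|^2=\|h\|^2+Q(h)$ and $Q(F)=\|F\|^2$. For $g\in\mathcal X\cap L^2$, Plancherel's theorem, the sine integral and dominated convergence give
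$$Q(g)=-2\lim_{\varepsilon\to0}\int_{|x-y|>\varepsilon}\operatorname{sgn}(x-y)\operatorname{Im}\big(g(x)\overline{g(y)}\big)\,d\nu .$$
The integrands for $h$ and $F$ agree where $\sigma(x)=\sigma(y)$. Elsewhere their difference has modulus
$$2\big|\operatorname{Im}F(x)\overline{F(y)}\big|\le|F(x)-F(y)|\,|F(x)+F(y)|=|\delta F|\,|\delta h| .$$
This proves the first inequality. The second is Cauchy–Schwarz. $\diamondsuit$

Now let $F\in\mathcal H$ be a unit vector and put $x_j=\|F\|^2_{L^4(I_j)}$. Lemmas 1 and 3 give
$$\sum_{j=1}^Nx_j\le\sqrt N\,\|F\|_4^2\le\sqrt{N/2}\le\sqrt M, \tag{8}$$
$$\|\sigma F\|\le\sqrt8\,\gamma\Big(\sum x_j\Big)^{1/2}+C[F]+\|(1-1_J)F\|. \tag{9}$$
Combining these with (7), we find
$$\|SF\|\le2\gamma\Big(\sum x_j\Big)^{1/2}+C\le2\gamma M^{1/4}+C. \tag{10}$$

## 4 Optimal times

**Definition 2.** A sequence of choices of times, indexed by $M$, is *regular* if
$$\sum_{j=1}^N\Big|\theta_{j+1}-\theta_j-\frac\pi N\Big|\to0 .$$

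For a regular sequence, $\theta_j-\pi j/(2M+1)\to0$ uniformly in $j$. In particular $J$ exhausts $\mathbb R$, and the lengths of the $I_j$ meeting a fixed compact set tend to zero uniformly.

### 4.1 An orbit of an elliptic Möbius map

The following regular sequence attains the constant in (10). Its angles correspond to those of the precession protocols of [Ts] and [ZALS].

**Proposition 2.** *If $\tau_j=-\cot\frac{\pi j}{2M+1}$ for $1\le j\le 2M$, then $\|SF_0\|\ge2\gamma M^{1/4}$.*

*Proof.* Put $g_n=\Gamma(n+3/2)/n!$. The Laguerre polynomials give an orthonormal basis of $\mathcal H$,
$$G_n=\mathcal B\big[2^{3/4}g_n^{-1/2}\,t^{1/4}e^{-t}L_n^{1/2}(2t)\big],\qquad n\ge0 .$$
Their Laplace transform formula yields
$$G_n^\sharp(\tau)=\frac{2^{3/4}g_n^{1/2}}{\sqrt{2\pi}}\,\frac{(i\tau-1)^n}{(i\tau+1)^{n+3/2}} .$$
Since $1+i\tau=e^{i(\theta-\pi/2)}/\sin\theta$, we obtain
$$F_0\,\overline{G_n^\sharp}\,d\tau=-i\pi^{-3/4}g_n^{1/2}e^{i(2n+1)\theta}d\theta .$$
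With $K=2M+1$ we have
$$\sigma=-\operatorname{sgn}\sin K\theta=-\frac4\pi\sum_{k\ \rm odd}\frac{\sin kK\theta}k .$$
By (1), the coefficient $(SF_0,G_n)$ vanishes unless $2n+1=kK$ with $k$ odd. In that case its squared modulus is $4\pi^{-3/2}g_n/k^2$.

Log-convexity of $\Gamma$ gives $g_n\ge(n+1/2)^{1/2}\ge(kM)^{1/2}$. Summing over $k$, we get $\|SF_0\|^2\ge4\gamma^2\sqrt M$. $\diamondsuit$

### 4.2 Rigidity

**Proposition 3.** *Suppose that times and unit vectors $F\in\mathcal H$, depending on $M$, satisfy $\|SF\|\ge(2\gamma-o(1))M^{1/4}$. Then, after normalization, $F\to F_0$ and the times are regular. Moreover*
$$\|SF\|\le2\gamma M^{1/4}+o(1). \tag{11}$$

*Proof.* By (10), $\sum x_j\ge(1-o(1))\sqrt{N/2}$. Hence $\|F\|_4^4\to\frac12$ by (8), and Lemma 2 lets us normalize so that $F\to F_0$. Since $\sum x_j^2\le\frac12$, expanding the square shows that
$$\sum_j\big(x_j-(2N)^{-1/2}\big)^2\to0 .$$
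Replacing $F$ by $F_0$ changes the vector $(x_j)$ by at most $\|F^2-F_0^2\|_2=o(1)$ in $\ell^2$. For $F_0$ we have $x_j^2=(\theta_{j+1}-\theta_j)/2\pi$. Regularity now follows from Cauchy–Schwarz.

To prove (11), we estimate the error terms in (9) and (7). For $f\in C_c^\infty$ we have $\mathcal N_I(f)\le(|I|/\pi)^{3/2}\int_I|f'|^2$, so $[f]\to0$. Also $(1-1_J)f=0$ for large $M$. Both seminorms $[h]$ and $\|(1-1_J)h\|$ are bounded by $C\|h\|$. Approximating $F_0$ by such $f$, we see that the last two terms of (9) tend to zero. Thus $h=\sigma F$ satisfies
$$\|h\|\le\sqrt8\,\gamma M^{1/4}+o(1).$$

Let $\Omega\subset\mathbb R^2$ be compact and disjoint from the diagonal. As $\|h\|_4$ is bounded, $\delta h$ is bounded in $L^2(\Omega,\nu)$. Therefore
$$\int|\delta F|\,|\delta h|\,d\nu\le C_\Omega+\big(\|\delta F_0\|_{L^2(\Omega^c,\nu)}+o(1)\big)\|h\| .$$
Since $\Omega$ is arbitrary, the integral is $o(M^{1/4})$. Now (7) gives $2\|SF\|^2\le8\gamma^2\sqrt M+o(M^{1/4})$, which implies (11). $\diamondsuit$

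### 4.3 A cancellation

For regular times there is a Möbius map close to the identity which almost reverses the sign of $\sigma$. This makes certain expressions that are odd in $\sigma$ negligible.

**Lemma 5.** *For regular times, $\|S^*F_0\|\to0$, and $(S^2f,Sf)=o(\sqrt M)$ for every fixed $f\in\mathcal X$.*

*Proof.* Put $\omega=\pi/N$ and
$$\Phi(\tau)=\frac{\tau\cos\omega+\sin\omega}{\cos\omega-\tau\sin\omega},\qquad Vg(\tau)=\frac{g(\Phi(\tau))}{\cos\omega-\tau\sin\omega}.$$
The map $\Phi$ is the rotation $\theta\mapsto\theta+\omega$ modulo $\pi$. On compact sets, $\Phi(\tau)=\tau+O(1/M)$ and $\Phi'=1+O(1/M)$. The operator $V$ is unitary on $L^2$ and preserves both Hardy spaces, so it commutes with $\Pi$.

The set of $\theta\in(\theta_j,\theta_{j+1})$ with $\theta+\omega\notin(\theta_{j+1},\theta_{j+2})$ has measure at most
$$|\theta_{j+1}-\theta_j-\omega|+|\theta_{j+2}-\theta_{j+1}-\omega| .$$
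By regularity,
$$\sigma\circ\Phi+\sigma\to0\quad\text{in }L^1_{\rm loc}. \tag{12}$$

*First claim.* Testing (12) against continuous functions of compact support shows that $\sigma\to0$ weak-$*$ in $L^\infty$. The unit ball of $\mathcal H$ is bounded in $L^4$ and precompact in $L^2_{\rm loc}$. The function $F_0^\sharp$ is a multiple of $(1+i\tau)^{-1}$, so it lies in $L^{4/3}$. Hence the products $G\,\overline{F_0^\sharp}$ with $\|G\|\le1$ form a precompact subset of $L^1$. It follows that $(SG,F_0)=\int\sigma G\,\overline{F_0^\sharp}\to0$ uniformly in $G$.

*Second claim.* By (4) we may assume $f\in C_c^\infty$. Constants may now depend on $f$. The function $h=\sigma f$ is bounded, has support in a fixed compact set, and satisfies $\|h(\cdot+s)-h\|_2^2\le CM|s|$. Averaging over $0<s<2/T$ gives
$$\int_{|t|>T}|\hat h|^2dt\le CM/T .$$

Fix $R>1$ and a cutoff $\eta\in C_c^\infty$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. Define $q$ and $q_1$ by
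$$\hat q(t)=\eta\Big(\frac t{RM}\Big)\hat h(t),\qquad\hat q_1(t)=(t/M)_+^{1/2}\,\hat q(t).$$
The tail bound gives $\|h-q\|_2^2\le C/R$, and dyadic summation gives $\|h-q\|^2\le C\sqrt{M/R}$. As $\|h-q\|_\infty\le C$, we also have $\|h-q\|_4\le CR^{-1/4}$. By (3),
$$\|Sf-\Pi q\|+\|S^2f-S\Pi q\|\le C(M/R)^{1/4}.$$
Using (4) and (1), we conclude that
$$(S^2f,Sf)=\sqrt M\,\big(Z+O(R^{-1/4})\big),\qquad Z=\int\sigma\,(\Pi q)\,\overline{q_1}\,d\tau .$$
It remains to show that $Z\to0$ for fixed $R$.

For fixed real $r$ put $h_r(\tau)=h(\tau-r/M)$. On compact sets,
$$\Phi(\tau)-r/M=\Phi(\tau-r/M)+O(M^{-2}).$$
Since $\sigma$ has $2M$ jumps, it takes the same value at $\Phi(\tau)-r/M$ and $\Phi(\tau-r/M)$, except for $\tau$ in a set of measure $O(1/M)$. Together with (12), this gives
$$\|Vh_r+h_r\|_2\to0,\qquad\|(\sigma\circ\Phi+\sigma)h_r\|_2\to0 . \tag{13}$$

The functions $\eta(s/R)$ and $s_+^{1/2}\eta(s/R)$ have integrable Fourier transforms. So $q$ and $q_1$ are of the form $\int k(r)h_r\,dr$, with $k\in L^1$ independent of $M$. By dominated convergence, (13) holds with $q$ or $q_1$ in place of $h_r$. The properties of $V$ now give
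$$Z=\int(\sigma\circ\Phi)\,(\Pi Vq)\,\overline{Vq_1}\,d\tau=\int(\sigma\circ\Phi)\,(\Pi q)\,\overline{q_1}\,d\tau+o(1)=-Z+o(1).$$
Thus $Z\to0$. $\diamondsuit$

## 5 The backflow and overflow constants

### 5.1 The real part of $S$

In view of (6), we have to pass from $S$ to $S+S^*$. For a unit vector $F\in\mathcal H$ put
$$\rho=2\operatorname{Re}(SF,F),\qquad e=(S+S^*)F-\rho F.$$
Since $e$ is orthogonal to $F$,
$$\Delta=-\frac12-\frac\rho4,\qquad\|e\|^2\le\|S+S^*\|^2-\rho^2 . \tag{14}$$

**Lemma 6.** *For the times of Proposition 2 and either choice of sign, there are unit vectors with $\pm\rho\ge2\gamma M^{1/4}-o(1)$.*

*Proof.* Let $\Lambda=\|SF_0\|$, $v=SF_0/\Lambda$ and $G=F_0\pm v$. By Lemma 5, the numbers $(SF_0,F_0)$, $(Sv,F_0)$ and $(Sv,v)$ tend to zero. In particular $(v,F_0)=o(1/\Lambda)$. Hence
$$(SG,G)=\pm\Lambda+o(1),\qquad\|G\|^2=2+o(1/\Lambda).$$
The vector $G/\|G\|$ has $\rho=\pm\Lambda+o(1)$, and $\Lambda\ge2\gamma M^{1/4}$. $\diamondsuit$

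**Proposition 4.** *Suppose that $|\rho|\ge(2\gamma-o(1))M^{1/4}$ and $\|e\|=o(M^{1/4})$. Then, after normalization, the times are regular and $(F,F_0)\to1/\sqrt2$. Moreover*
$$|\rho|\le2\gamma M^{1/4}+o(1)+O(\|e\|).$$

*Proof.* Set $a=S^*F/\rho$ and $b=SF/\rho$, so that
$$a+b=F+e/\rho . \tag{15}$$
By (4), the vectors $a$, $b$, $Sb$ and $S^2b$ are bounded, and $(a,b)=(F,S^2F)/\rho^2\to0$. Since $\operatorname{Re}(a-b,F)=0$,
$$\|a\|^2-\|b\|^2=\operatorname{Re}(a-b,a+b)=O(\|e\|/|\rho|). \tag{16}$$
It follows that $\|a\|^2$ and $\|b\|^2$ both tend to $\frac12$. Applying $S$ to (15) gives
$$\rho b=Sa+Sb+O(\|e\|). \tag{17}$$

Thus Proposition 3 applies to $a/\|a\|$. After normalization the times are regular, $a\to F_0/\sqrt2$, and
$$\|Sa\|\le\big(2\gamma M^{1/4}+o(1)\big)\|a\| .$$
Also $(F,a)\to\frac12$, so $(F,F_0)\to1/\sqrt2$.

Next apply the uniformly bounded operators $S/\rho$ and $S^2/\rho$ to (15). We obtain
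$$b=\frac{SF_0}{\sqrt2\,\rho}+o(1),\qquad Sb=\frac{S^2F_0}{\sqrt2\,\rho}+o(1).$$
Lemma 5 therefore gives $(Sb,b)\to0$. Taking the inner product of (17) with $b$, we get
$$|\rho|\,\|b\|^2\le\big(2\gamma M^{1/4}+o(1)\big)\|a\|\,\|b\|+o(1)+O(\|e\|).$$
By (16), $\|a\|=\|b\|+O(M^{-1/4}\|e\|)$, and the claim follows. $\diamondsuit$

### 5.2 Asymptotic formulas

**Theorem 2.** *As $M\to\infty$,*
$$c^{(M)}_{\rm back}=\frac\gamma2M^{1/4}-\frac12+o(1),\qquad c^{(M)}_{\rm over}=-\frac\gamma2M^{1/4}-\frac12+o(1),\qquad c^{(M)}_{\rm all}=\gamma M^{1/4}+o(1).$$
*All three values are attained up to $o(1)$ with the times $\tau_j=-\cot\frac{\pi j}{2M+1}$.*

*Proof.* Let $R_M$ be the supremum of $\|S+S^*\|$ over all times. It is finite by (4), and at least $2\gamma M^{1/4}-o(1)$ by Lemma 6. Choose times and a unit vector with $\rho^2\ge R_M^2-1/M$. Then $\|e\|^2\le1/M$ by (14), and Proposition 4 gives $R_M\le2\gamma M^{1/4}+o(1)$. The first two formulas follow from (14) and Lemma 6.

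For the third, take first the times of Proposition 2. Lemma 5 gives, for large $M$,
$$\|(1+S)F_0\|^2=\|SF_0\|^2+1+o(1)\ge4\gamma^2\sqrt M .$$
By Proposition 1, $c_{\rm all}^{(M)}\ge\gamma M^{1/4}$.

Now choose times and a unit vector $F$ with $\|(1+S)F\|\ge2c_{\rm all}^{(M)}-1/M$. Proposition 3 applies to $F$. After normalization,
$$|(SF,F)|\le\|S^*F_0\|+\|S\|\,\|F-F_0\|=o(M^{1/4}).$$
With (11) this yields $\|(1+S)F\|^2\le4\gamma^2\sqrt M+o(M^{1/4})$, which is the matching upper bound. $\diamondsuit$

**Theorem 3.** *Suppose that times and states $\varphi$ of positive momentum, depending on $M$, satisfy $|\Delta|\ge(\gamma/2-o(1))M^{1/4}$. Then, after normalization, the empirical distribution of the times converges weakly to the Cauchy law $d\tau/\pi(1+\tau^2)$, and*
$$|\langle\varphi,\varphi_0\rangle|^2\to\tfrac12,\qquad\text{where }\ \varphi_0(p)=(8/\pi)^{1/4}e^{-p^2}1_{p>0}.$$

*Proof.* By (14) and the bound on $R_M$, the hypotheses of Proposition 4 hold. Regular times are asymptotically uniform in $\theta$, which is the Cauchy law in $\tau$. The state corresponding to $F_0$ is $\varphi_0$. $\diamondsuit$

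**Corollary 1.** *(i) For equally spaced times, the choice examined in [FK], the maximal backflow divided by $M^{1/4}$ has upper limit strictly less than $\gamma/2$.*

*(ii) The exponent $4/3$ in Theorem 1 cannot be lowered, even for states of positive momentum.*

*Proof.* Normalizations preserve equal spacing, and uniform distributions on arithmetic progressions cannot converge to the Cauchy law. So (i) follows from Theorem 3.

If Theorem 1 held with an exponent $1\le s<4/3$, Hölder's inequality would give $c_{\rm back}^{(M)}\le CM^{1-1/s}=o(M^{1/4})$. This contradicts Theorem 2. $\diamondsuit$

**Remark 2.** Lemma 2 rests on compactness, so the proof gives no rate for the terms $o(1)$. Theorem 2 should not be read as an approximation for small $M$. Its two main terms for $c^{(M)}_{\rm back}$ have a negative sum when $M\le10$.
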